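\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\slope}{\mathfrak{s}}
\newcommand{\lmax}{\lambda_{\max}}

\title{Time-uniform Chernoff bounds via a single half-plane inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The master theorem of Howard, Ramdas, McAuliffe and Sekhon gives four
exponential bounds on line-crossing probabilities and asserts that they are
equivalent. We give a short, self-contained proof of the whole theorem, in
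discrete and continuous time. The idea is to compare each bound with one
half-plane inequality indexed by the Chernoff parameter. Two of the bounds are
this inequality in other coordinates, and the other two follow from it by one
pathwise comparison. We never invert the decay transform or optimize over
lines, so the six-part lemma behind the original proof is not needed, and
neither are two of the hypotheses on $\psi$. Separately, we show that none of
the four bounds can be improved over the sub-$\psi$ class.
\end{abstract}

\section{Introduction}

Many exponential inequalities for martingales control the chance that a process
$(S_t)$ ever rises above a line drawn against an accumulated variance $(V_t)$.
\citet[Theorem 1]{howard} gathered a large family of these results, for
scalars, matrices and vectors in Banach spaces, into one master theorem with
four equivalent parts. Most of their proof is spent passing from one part to
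another. In this paper we show that a change of parameter removes nearly all of
that work. The Gaussian case shows what to expect.

\begin{example}\label{ex:gaussian}
Suppose that for all $\lambda,z>0$,
\[
  \P\bigl(\exists t:\ \lambda S_t-\lambda^2V_t/2\ge z\bigr)\le e^{-z}.
\]
\begin{enumerate}
\item[(a)] Substituting $\lambda=2b$ and $z=2ab$ gives a bound in the style of
\citet{blackwell},
\[
  \P(\exists t:\ S_t\ge a+bV_t)\le e^{-2ab}.
\]
\item[(b)] Substituting $\lambda=x/m$ and $z=x^2/2m$ gives a time-uniform
Chernoff bound,
\[
  \P\Bigl(\exists t:\ S_t\ge x+\frac{x}{2m}(V_t-m)\Bigr)\le e^{-x^2/2m}.
\]
\end{enumerate}
Each substitution reaches every pair $(\lambda,z)$, so the two families of
bounds are equivalent.
\end{example}

When $\lambda^2/2$ is replaced by a general function $\psi(\lambda)$, the slope
of the line is $b=\psi(\lambda)/\lambda$. The original proof of the
equivalences works with $b$, and so it must analyze this equation in order to
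recover $\lambda$. We keep $\lambda$ as the parameter throughout, and the
equation never has to be solved.

\subsection{Paper organization}

Section~\ref{sec:main} states the master theorem, proves it, and compares the
proof with the original. The entire argument is in Section~\ref{sec:proof}.
Section~\ref{sec:discussion} discusses weaker hypotheses and sharpness. The
sharpness result is proved in Section~\ref{sec:proofs} and plays no part in the
proof of the theorem.

\subsection{Historical context}

The maximal inequality for nonnegative supermartingales is due to
\citet{ville}. Exponential bounds obtained in this spirit by \citet{freedman},
\citet{blackwell}, \citet{pena} and \citet{khan} are among the precursors of
the master theorem. Our half-plane inequality is a case of Ville's, and it is
also the starting point of \citet[Section 2.3]{howard}, who use it to obtain
part (a); see also the lecture notes of \citet{ramdas}. To be self-contained,
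we prove it by a classical induction of the kind used in gambling theory
\citep{dubins}. We claim no novelty for that step, nor for the standard formula
for the derivative of a Legendre--Fenchel transform, which we also prove.

The other close antecedent is \citet[Theorem 6]{chen}. For deterministic
$(V_t)$, Chen gives crossing bounds for each fixed $\lambda$ and optimizes them
over $\{\lambda:\psi(\lambda)\le b\lambda\}$. Our inequality \eqref{eq:wedge}
is a version of one of those bounds. The equivalences are not part of Chen's
theorem. More recently, \citet{balsubramani} derived discrete-time
line-crossing bounds from a relative entropy identity on path space. The only
earlier proof of the full four-part theorem known to us is that of Howard et
al. Our contribution is to treat the half-plane inequality as a fifth
equivalent statement, and to show that doing so makes their analysis of the
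transforms unnecessary.

\section{Main results}\label{sec:main}

We use the setting and notation of \citet{howard}. The time set $\T$ is
$\{1,2,\dots\}$ or $(0,\infty)$. A \emph{pair} $(S_t,V_t)$ consists of two real
processes adapted to a filtration $(\F_t)_{t\in\T\cup\{0\}}$, with $S_0=V_0=0$
and $V_t\ge0$. In continuous time the paths are c\`adl\`ag and the filtration
is complete and right-continuous, so that all crossing events are measurable.
We write $\P_0$ for $\P(\,\cdot\mid\F_0)$. Inequalities between random
variables hold almost surely, and limits of such inequalities are taken along
sequences.

\subsection{The sub-$\psi$ condition}

Fix $l_0\in[1,\infty)$, $\lmax\in(0,\infty]$ and a function
$\psi:[0,\lmax)\to\R$, and put
\[
  X_t(\lambda):=\lambda S_t-\psi(\lambda)V_t .
\]

\begin{definition}
A pair is \emph{$l_0$-sub-$\psi$} if every $\lambda\in[0,\lmax)$ admits a
supermartingale $(L_t(\lambda))_{t\in\T\cup\{0\}}$ with $L_0(\lambda)\le l_0$
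and $e^{X_t(\lambda)}\le L_t(\lambda)$ for each $t\in\T$.
\end{definition}

\begin{definition}
The function $\psi$ is \emph{CGF-like} if it is strictly convex, twice
continuously differentiable and unbounded above, and $\psi(0)=\psi'(0_+)=0$. In
that case $\bar b:=\sup\psi'\in(0,\infty]$.
\end{definition}

\subsection{The master theorem}

Let $\Lambda_b:=\{\lambda\in(0,\lmax):\psi(\lambda)\le b\lambda\}$. The
Legendre--Fenchel, decay and slope transforms of $\psi$ are
\[
  \psi^\star(u):=\sup_{\lambda\in[0,\lmax)}[\lambda u-\psi(\lambda)],\qquad
  D(b):=\sup\Lambda_b,\qquad
  \slope(u):=\frac{\psi({\psi^\star}'(u))}{{\psi^\star}'(u)},
\]
where $\sup\emptyset:=0$. The slope transform is defined for CGF-like $\psi$
and $u\in(0,\bar b)$, and is extended by $\slope(\bar b):=\bar b$ if
$\bar b<\infty$.

\begin{theorem}[\citealp{howard}]\label{th:master}
Every $l_0$-sub-$\psi$ pair satisfies the following.
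\begin{enumerate}
\item[(a)] For all $a,b>0$,
\[
  \P_0(\exists t\in\T:\ S_t\ge a+bV_t)\le l_0e^{-aD(b)}.
\]
\end{enumerate}
If $\psi$ is CGF-like, then for any pair, sub-$\psi$ or not, statement (a) is
equivalent to each of the statements below.
\begin{enumerate}
\item[(b)] For all $m>0$ and $x\in(0,m\bar b)$,
\[
  \P_0\bigl(\exists t\in\T:\ S_t\ge x+\slope(x/m)(V_t-m)\bigr)
  \le l_0e^{-m\psi^\star(x/m)}.
\]
\item[(c)] For all $m>0$ and $x\in(0,\bar b)$,
\[
  \P_0\Bigl(\exists t\in\T:\
    \frac{S_t}{V_t}\ge x-\frac{x-\slope(x)}{V_t}(V_t-m)\Bigr)
  \le l_0e^{-m\psi^\star(x)}.
\]
\item[(d)] For all $m\ge0$ and $x,b>0$,
\begin{multline*}
  \P_0\bigl(\exists t\in\T:\ V_t\ge m\text{ and }S_t\ge x+b(V_t-m)\bigr)\\
  \le\begin{cases}
    l_0e^{-(x-(b\wedge\bar b)m)D(b)}, & x>m\bar b\ \text{ or }\ \slope(x/m)>b,\\
    l_0e^{-m\psi^\star(x/m)}, & x\le m\bar b\ \text{ and }\ \slope(x/m)\le b.
  \end{cases}
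\end{multline*}
\end{enumerate}
\end{theorem}

As in the original proof, the inequality defining the event in (c) is read with
denominators cleared when $V_t=0$, and $m=0$ belongs to the first case of (d).
The right-hand sides do not depend on the pair, so they also bound the suprema
over all $l_0$-sub-$\psi$ pairs, which is how Howard et al.\ display the
result.

\subsection{Proof of Theorem~\ref{th:master}}\label{sec:proof}

We compare each part with the half-plane inequality
\begin{equation}\tag{H}
  \P_0\bigl(\exists t\in\T:\ X_t(\lambda)\ge z\bigr)\le l_0e^{-z}
  \qquad\text{for all }\lambda\in(0,\lmax),\ z\in\R .
\end{equation}
Since $l_0\ge1$, only $z>0$ needs checking. We first show that sub-$\psi$
$\Rightarrow$ (H) $\Rightarrow$ (a) for arbitrary $\psi$.

\begin{itemize}
\item \emph{Sub-$\psi$ $\Rightarrow$ (H).} Fix $\lambda$ and drop it from the
notation. For times $t_1<\dots<t_n$ in $\T$,
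\[
  \P\Bigl(\max_k X_{t_k}\ge z\Bigm|\F_{t_1}\Bigr)\le e^{-z}L_{t_1}.
\]
Indeed, on $\{X_{t_1}\ge z\}$ the right side is at least one. Off this event
the left side is zero if $n=1$, and otherwise, by induction, it is at most
$e^{-z}\E(L_{t_2}\mid\F_{t_1})\le e^{-z}L_{t_1}$. Conditioning on $\F_0$ and
letting the finite set increase to $\T\cap\mathbb{Q}$ gives (H) with $t$
restricted to rational times. In continuous time, $X_t\ge z$ implies
$X_q\ge z-\varepsilon$ at some rational $q$ by right-continuity, and we let
$\varepsilon\downarrow0$.

\item \emph{(H) $\Rightarrow$ (a).} Fix $m\ge0$ and $x,b>0$, and let $p$ be the
left side of (d). If $\lambda\in\Lambda_b$, then at any time $t$ realizing the
event in (d),
\[
  \lambda(S_t-x)\ \ge\ \lambda b\,(V_t-m)\ \ge\ \psi(\lambda)(V_t-m).
\]
This says $X_t(\lambda)\ge\lambda x-m\psi(\lambda)$, so (H) gives
\begin{equation}\label{eq:wedge}
  p\le l_0e^{-[\lambda x-m\psi(\lambda)]}
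  \qquad\text{for all }\lambda\in\Lambda_b .
\end{equation}
Take $m=0$ and $x=a$, and let $\lambda\to D(b)$ within $\Lambda_b$. If
$\Lambda_b$ is empty, (a) is trivial.
\end{itemize}

Now let $\psi$ be CGF-like, so that $\psi'$ is an increasing homeomorphism from
$(0,\lmax)$ onto $(0,\bar b)$. For $\lambda\in(0,\lmax)$ and $u=\psi'(\lambda)$,
\begin{equation}\label{eq:tangent}
  \psi^\star(u)=\lambda u-\psi(\lambda)>0
  \qquad\text{and}\qquad
  \slope(u)=\psi(\lambda)/\lambda .
\end{equation}
The first formula holds because the strictly concave function
$\theta\mapsto\theta u-\psi(\theta)$ is stationary at $\lambda$ and vanishes at
$0$. For $\tilde u=\psi'(\tilde\lambda)$ it gives
$\lambda(\tilde u-u)\le\psi^\star(\tilde u)-\psi^\star(u)
\le\tilde\lambda(\tilde u-u)$. Letting $\tilde u\to u$ shows that
${\psi^\star}'(u)=\lambda$, which gives the second formula.

\begin{itemize}
\item \emph{(H) $\Leftrightarrow$ (b) $\Leftrightarrow$ (c).} In (b), write
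$x/m=u=\psi'(\lambda)$. Multiplying by $\lambda$ and using \eqref{eq:tangent},
\[
  S_t\ge x+\slope(u)(V_t-m)
  \quad\Longleftrightarrow\quad
  X_t(\lambda)\ge m\psi^\star(u).
\]
So (b) is (H) with $z=m\psi^\star(u)$, and every $\lambda\in(0,\lmax)$ and
$z>0$ arise in this way. Clearing denominators turns (c) at $(m,x)$ into (b) at
$(m,mx)$.

\item \emph{(H) $\Rightarrow$ (d).} We read both cases from \eqref{eq:wedge},
using that $\psi(\lambda)\le\bar b\lambda$ by the mean value theorem. The
bracket in \eqref{eq:wedge} is at least $\lambda(x-(b\wedge\bar b)m)$, and
letting $\lambda\to D(b)$ gives the first case. (No product $0\cdot\infty$
arises: $\slope(u)\le u$ by \eqref{eq:tangent}, so $x>(b\wedge\bar b)m$ in this
case.)

In the second case, $\slope(x/m)\le b$. If $x/m=\psi'(\lambda)$, this says that
$\lambda\in\Lambda_b$, and the bracket at this $\lambda$ is
$m\psi^\star(x/m)$. If $x/m=\bar b$, it says that $\bar b\le b$, so
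$\Lambda_b=(0,\lmax)$ and the supremum of the bracket is $m\psi^\star(x/m)$.

\item \emph{(d) $\Rightarrow$ (a) $\Rightarrow$ (H).} Statement (a) is (d) with
$m=0$. Given $\lambda$ and $z>0$, apply (a) with $a=z/\lambda$ and
$b=\psi(\lambda)/\lambda>0$. The event is the one in (H), and $aD(b)\ge z$
because $\lambda\in\Lambda_b$. \qed
\end{itemize}

\subsection{Interpreting the proof}

In the $(V_t,S_t)$-plane, (H) bounds the chance of entering the half-plane
above a line of slope $\psi(\lambda)/\lambda$. Parts (b) and (c) describe the
same half-planes by naming a point on the boundary. Parts (a) and (d) concern a
wedge with its corner at $(m,x)$, and \eqref{eq:wedge} says that the wedge lies
above every line through that corner with slope at most $b$.

Table~\ref{tab:compare} sets the two proofs side by side. Both use Ville's
inequality and the formulas \eqref{eq:tangent}. Ours uses nothing about $D$
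beyond its definition, and no monotonicity, continuity or endpoint limits of
$\slope$ or of $\psi(\lambda)/\lambda$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.17\textwidth}p{0.45\textwidth}p{0.28\textwidth}}
\toprule
Task & \citet{howard} & This paper\\
\midrule
Proving (H) & Optional stopping theorem & Induction over finite sets\\
Preparation & Six-part lemma, including two limits by l'H\^opital's rule and
  the identity $\psi(D(b))=bD(b)$ & Not needed\\
Reaching (b) & Optimization over slopes & Substitution in (H)\\
Returning from (c) & Inversion of $\slope$, with a separate limit for
  $b\ge\bar b$ & The same substitution\\
Reaching (d) & A two-parameter family of lines, the optimization from (b), and
  closedness of $\psi^\star$ & Inequality \eqref{eq:wedge}, already used for
  (a)\\
\bottomrule
\end{tabular}
\caption{The steps of the two proofs of Theorem~\ref{th:master}.}
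\label{tab:compare}
\end{table}

\section{Discussion and extensions}\label{sec:discussion}

\subsection{Which hypotheses are needed?}

The proof uses neither the second derivative of $\psi$ nor its unboundedness.
Theorem~\ref{th:master} therefore holds whenever $\psi$ is strictly convex and
continuously differentiable with $\psi(0)=\psi'(0_+)=0$. The supermartingales
$(L_t(\lambda))$ are evaluated only at rational times, so they need no path
regularity.

\begin{example}[Truncated Gaussian bound]
A common form of the sub-exponential condition has $\psi(\lambda)=\lambda^2/2$
on $[0,1)$. Here $\bar b=1$, but $\psi(\lambda)=b\lambda$ has no positive
solution when $1/2\le b<1$. The inversion identity behind the original proof
thus fails, while Section~\ref{sec:proof} applies unchanged.
\end{example}

\subsection{Can the bounds be improved?}

\citet[Section 5.1]{howard} show that (a) is sharp for
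$\psi(\lambda)=\lambda^2/2$ and $l_0=1$, and they give a more general lower
bound in terms of the overshoot. Over the whole sub-$\psi$ class, every part is
sharp.

\begin{proposition}\label{th:sharp}
Let $\psi$ be CGF-like. Suppose there is an $\F_1$-measurable uniform random
variable which is independent of $\F_t$ for every $t<1$. Then in each part of
Theorem~\ref{th:master}, the essential supremum of the left side over all
$l_0$-sub-$\psi$ pairs is the minimum of the right side and one.
\end{proposition}

The proof does solve $\psi(\lambda)=b\lambda$. This explains why
Section~\ref{sec:proof} could avoid the equation: it locates the point at which
a bound is tight, and Theorem~\ref{th:master} makes no claim of tightness. The
extremal pairs make a single jump with a two-point law, a construction adapted
from the study of one-sided sub-$\psi$ distributions by
\citet[Section 4]{larsson}. They need not be martingales, so the proposition
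does not address smaller classes such as martingales with bounded increments.

\section{Proof of Proposition~\ref{th:sharp}}\label{sec:proofs}

Fix $v>0$, a finite $u\in(0,\bar b]$, and $0<p<1\wedge l_0e^{-v\psi^\star(u)}$.
We construct an $l_0$-sub-$\psi$ pair for which $(V_1,S_1)=(v,uv)$ with
probability $p$. Choose $\delta>0$ with $pe^{\delta uv}<1$, and then $M>0$ so
large that
\begin{equation}\label{eq:M}
  pe^{\delta uv}+e^{-\delta M}\le1
  \qquad\text{and}\qquad
  pe^{v\psi^\star(u)}+e^{-\delta M}\le l_0 .
\end{equation}
Let $(V_t,S_t)=(0,0)$ for $t<1$. At time one, use the uniform variable to jump
to $(v,uv)$ with probability $p$ and to $(v,-M)$ otherwise, and stay there.

Recall that $\psi\ge0$. For $\lambda\le\delta$, convexity in $\lambda$ and the
first inequality in \eqref{eq:M} give
$\E e^{X_1(\lambda)}\le\E e^{\lambda S_1}\le1$. For $\lambda\ge\delta$, the
second inequality gives $\E e^{X_1(\lambda)}\le l_0$. Hence the process equal
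to $l_0$ for $t<1$ and to $e^{X_1(\lambda)}$ for $t\ge1$ is a supermartingale,
and the pair is $l_0$-sub-$\psi$.

Taking $(v,uv)=(m,x)$ and letting $p$ increase settles (b), hence (c), and the
second case of (d). If $\psi^\star(x/m)=\infty$, the bound is zero and there is
nothing to prove.

It remains to treat the first case of (d), which includes (a). If $b\ge\bar b$,
then $\psi(\lambda)\le b\lambda$ for all $\lambda$. Since $\psi$ is unbounded,
$D(b)=\lmax=\infty$ and the bound is again zero.

Suppose then that $b<\bar b$. The ratio $\psi(\theta)/\theta$ is the average of
$\psi'$ over $[0,\theta]$, so it increases strictly and continuously from zero.
It tends to $\bar b$ if $\lmax=\infty$, and to infinity otherwise because
$\psi$ is unbounded. Thus $\lambda=D(b)$ lies in $(0,\lmax)$ and solves
$\psi(\lambda)=b\lambda$, and $\slope$ is increasing by \eqref{eq:tangent}. Put
\[
  u=\psi'(\lambda)>b,\qquad v=\frac{x-bm}{u-b}>0,
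\]
so that $uv=x+b(v-m)$. Each of the conditions $m=0$, $x>m\bar b$ and
$\slope(x/m)>b=\slope(u)$ implies $x\ge mu$, which is equivalent to $v\ge m$. A
visit to $(v,uv)$ therefore realizes the event in (d). Finally,
\eqref{eq:tangent} gives $v\psi^\star(u)=v\lambda(u-b)=(x-bm)D(b)$, which is
the stated exponent. \qed

\end{document}
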